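\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Unsplittable routing in planar graphs with demands on faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multicommodity flows in undirected plane graphs in which the two ends of every demand lie on a common face. The face may depend on the demand, and the number of such faces is arbitrary. We prove that if the demands can be routed fractionally within the edge capacities, then each demand can be routed on a single path so that no capacity is exceeded by more than~$18D$, where~$D$ is the largest demand value. If one face serves all demands, then~$4D$ suffices. This answers a question of Alem\'an Espinosa and Kumar (2025), who asked for a bound of~$O(D)$ in the case of one face, and for similar bounds in classes where the cut condition does not imply feasibility. Within our class, such bounds had been obtained for rings, for outerplanar graphs, and for instances in which the graph together with all demand edges is planar.
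\end{abstract}

\section{Introduction}

An instance of the multicommodity flow problem consists of a connected undirected graph~$G=(V,E)$ with capacities~$c(e)\geq0$ and of demands~$i=1,\dots,k$. Demand~$i$ has two distinct ends~$s_i,t_i\in V$ and a value~$d_i>0$, and we write~$D:=\max_id_i$. A \emph{split routing} distributes each value~$d_i$ over $s_i$-$t_i$-paths, while an \emph{unsplittable routing} uses one path per demand. The \emph{load} of an edge is the total amount sent across it. The instance is \emph{feasible} if some split routing has load at most~$c(e)$ on every edge~$e$. We ask how much the capacities of a feasible instance must be raised to accommodate an unsplittable routing.

Throughout, $G$ is embedded in the plane. The instance has \emph{demands on faces} if for every demand~$i$ there is a face~$F_i$ whose boundary contains both~$s_i$ and~$t_i$. Demands of the same face may cross each other arbitrarily. Figure~\ref{fig:example} shows a small example.

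\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=0pt,minimum size=0.7em}]
\node[v] (a) at (0,1.2) {};
\node[v] (b) at (0,-1.2) {};
\node[v] (x) at (-2.2,0) {};
\node[v] (y) at (0,0) {};
\node[v] (z) at (2.2,0) {};
\foreach \w in {x,y,z} \draw[very thick] (a) -- (\w) -- (b);
\draw[thick,dashed,red] (x) -- (y) -- (z);
\draw[thick,dashed,red] (x) .. controls (-1.8,2.2) and (1.8,2.2) .. (z);
\draw[thick,dashed,red] (a) to[bend left=45] (b);
\end{tikzpicture}
\caption{The graph~$K_{2,3}$ with four demands of value~$1$ (dashed), each drawn inside a face~\cite{OS81}. With all capacities equal to~$\frac43$ the instance is feasible, but every unsplittable routing puts load at least~$2$ on some edge. With unit capacities the cut condition holds, but the instance is infeasible.}
\label{fig:example}
\end{figure}

\paragraph{Background on planar multiflows.}
A feasible instance satisfies the \emph{cut condition}: the capacity of every cut is at least the total value of the demands that it separates. The converse holds in three classical planar settings. All demands may lie on one face (Okamura and Seymour~\cite{OS81}), each demand may lie on one of two given faces (Okamura~\cite{Okamura83}), or the instance may be \emph{fully planar}, meaning that~$G$ stays planar when all edges~$s_it_i$ are added (Seymour~\cite{Seymour81}). Instances with demands on faces generalize all three. For them the cut condition is no longer sufficient, as Figure~\ref{fig:example} shows. Kumar~\cite{Kumar22} proves, however, that it implies feasibility once all capacities are multiplied by an absolute constant~$\gamma$.

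\paragraph{Known results.}
Few classes of instances are known to admit unsplittable routings with load~$c(e)+O(D)$. If all demands share an end, then an excess of~$D$ suffices in any graph, by a theorem of Dinitz, Garg, and Goemans~\cite{DGG99}. For rings, Schrijver, Seymour, and Winkler~\cite{SSW98} obtain~$\frac32D$; the most recent improvements are~$\frac{13}{10}D$ by D\"aubel~\cite{Daeubel22} and~$\frac54D$ by Unda~\cite{Unda26}. For outerplanar graphs, Alem\'an Espinosa and Kumar~\cite{AK25} obtain~$\frac{18}5D$, which Alem\'an Espinosa and Schlomberg~\cite{AS26} reduce to~$2D$. For fully planar instances, Alem\'an Espinosa, Kumar, Poremba, and Shepherd~\cite{AKPS26} prove an upper bound of~$2D$ and a lower bound of~$\frac32D$. Poremba and Shepherd~\cite{PS26} obtain~$6D$ for a common generalization of fully planar and planar single-source instances.

In each of these classes the cut condition is sufficient for feasibility. Alem\'an Espinosa and Kumar~\cite{AK25} ask whether an excess of~$O(D)$ also suffices in the setting of Okamura and Seymour, and the question is repeated in~\cite{AS26}. They further ask for similar results where the cut condition is not sufficient. For such instances with demands on faces, the available bounds lose a multiplicative factor. Naves and Weibel~\cite{NW10} derive from the cut condition an integral multiflow whose congestion is logarithmic in the number of terminals per face. Chekuri, Naves, Poremba, and Shepherd~\cite{CNPS25} consider \emph{pairwise planar} instances, in which any two demands can be drawn inside faces without crossing, and find unsplittable routings with load below~$2c(e)+D$.

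\paragraph{Our contribution.}
We give a purely additive bound for the whole class.

\begin{theorem}\label{thm:main}
Every feasible instance with demands on faces has an unsplittable routing with load at most~$c(e)+18D$ on every edge~$e$.
\end{theorem}

For rational data and~$\eps>0$, a routing with load at most~$c(e)+(18+\eps)D$ can be computed in time polynomial in the input size and~$1/\eps$. The first step of the proof is the case of one face, where the constant is smaller.

\begin{theorem}\label{thm:one-face}
Suppose that the ends of all demands lie on one face~$F$ and that the cut condition holds. Then an unsplittable routing with load at most~$c(e)+3D$ on the edges incident with~$F$, and at most~$c(e)+4D$ on all other edges, exists and can be found in polynomial time.
\end{theorem}

Applying Theorem~\ref{thm:one-face} to each face separately gives an error proportional to the number of faces. To avoid this, we make the flows of different faces non-crossing and then modify the flow of each face before rounding it. As a result, every edge receives rounding errors from at most three faces, however many faces send flow across it.

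Theorem~\ref{thm:main} has two immediate consequences. First, by splitting demands into units, every feasible instance with integral demands on faces has an integral multiflow with load at most~$c(e)+18$. Second, by Kumar's theorem, the cut condition alone yields an unsplittable routing with load at most~$\gamma c(e)+18D$. For our class, this settles the question of~\cite{AKPS26} whether a flow-cut gap of~$\gamma$ implies an unsplittable routing with load~$O(\gamma)c(e)+O(D)$, and it does so without any loss in the factor~$\gamma$.

The proofs build on several known ideas. The choice of an extreme demand across a tight cut, and the uncrossing argument that goes with it, are due to Okamura and Seymour~\cite{OS81}. Ends of demands are moved one edge at a time in~\cite{DGG99}. An induction along tight cuts, with stronger error bounds on selected edges and with the capacity of deleted edges passed on to other edges, is used for outerplanar graphs in~\cite{AS26}. Laminar flows underlie the result for fully planar instances in~\cite{AKPS26}, and Kumar~\cite{Kumar22} suggests exploiting laminarity to obtain integral flows for demands on faces.

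\paragraph{Outline.}
Section~\ref{sec:preliminaries} collects standard facts on cuts and blocks. Theorem~\ref{thm:one-face} is proved in Section~\ref{sec:one-face}, and Theorem~\ref{thm:main} is derived from it in Section~\ref{sec:many-faces}.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs may have parallel edges but no loops. The value~$D$ is kept fixed when we pass to smaller instances, where it is an upper bound on the demand values.

For~$S\subseteq V$, let~$\delta(S)$ be the set of edges with exactly one end in~$S$. For disjoint sets~$S,T\subseteq V$, let~$c(S,T)$ be the total capacity of the edges between~$S$ and~$T$, and let~$d(S,T)$ be the total value of the demands between them. The \emph{slack} of~$S$ is
\[
\sigma(S):=c(S,V\setminus S)-d(S,V\setminus S)\enspace.
\]
The cut condition says that~$\sigma(S)\geq0$ for all~$S$. We call~$S$ \emph{tight} if~$\sigma(S)=0$. Counting the contribution of each edge and each demand shows that, for all~$S,T\subseteq V$,
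\begin{equation}\label{eq:slack}
\sigma(S)+\sigma(T)=\sigma(S\cap T)+\sigma(S\cup T)+2c(S\setminus T,T\setminus S)-2d(S\setminus T,T\setminus S)\enspace.
\end{equation}

A set~$\emptyset\neq S\subsetneq V$ is \emph{central} if both~$G[S]$ and~$G[V\setminus S]$ are connected. The cuts of central sets are the inclusion-wise minimal nonempty cuts. Each of them lies within one block of~$G$ and forms a cycle in the planar dual.

\begin{observation}\label{obs:central}
The cut condition holds if it holds for all central sets. If it holds and~$S$ is tight, then the node set of every component of~$G[S]$ is tight.
\end{observation}

\begin{proof}
Suppose that~$\delta(S)$ is the disjoint union of cuts~$\delta(S_1),\dots,\delta(S_\ell)$. A demand separated by~$S$ is separated by some~$S_j$, since a path between its ends meets~$\delta(S)$, and hence some~$\delta(S_j)$, an odd number of times. Thus~$\sigma(S)\geq\sum_j\sigma(S_j)$. For the first claim, decompose~$\delta(S)$ into minimal cuts. For the second, use the components of~$G[S]$.
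\end{proof}

A block of~$G$ is either a single edge or \emph{2-connected}; the latter includes two nodes joined by several parallel edges. For a block~$B$ and a node~$v$, let~$\pi_B(v)$ be the unique node of~$B$ closest to~$v$. The \emph{block instance} on~$B$ keeps the capacities of the edges of~$B$. It has a demand of value~$d_i$ between~$\pi_B(s_i)$ and~$\pi_B(t_i)$ whenever these two nodes differ.

\begin{observation}\label{obs:blocks}
Block instances have the following properties.
\begin{enumerate}[(i)]
\item If the instance is feasible, then so are its block instances. Unsplittable routings of all block instances combine to an unsplittable routing in~$G$ with the same loads.
\item The slack of~$S\subseteq V(B)$ in the block instance equals~$\sigma(\pi_B^{-1}(S))$.
\item If~$s_i$ and~$t_i$ lie on a face~$F$ of~$G$, then the ends of the corresponding demand in~$B$ lie on the face of~$B$ that contains~$F$.
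\end{enumerate}
\end{observation}

\begin{proof}
An $s_i$-$t_i$-path is the concatenation of one $\pi_B(s_i)$-$\pi_B(t_i)$-path in each block~$B$ in which these nodes differ, and every such concatenation is an $s_i$-$t_i$-path. This gives~(i). The two sets in~(ii) have the same cut and separate corresponding demands. For~(iii), the boundary of~$F$ is connected, so it contains an $s_i$-$t_i$-path, and this path visits~$\pi_B(s_i)$ and~$\pi_B(t_i)$.
\end{proof}

\section{Routing the demands of a single face}
\label{sec:one-face}

Until the proof of Theorem~\ref{thm:one-face} at the end of this section, we assume that~$G$ is 2-connected, that the ends of all demands lie on the outer face, and that the cut condition holds. The outer face is bounded by a cycle~$C$. Its edges are the \emph{outer edges}, and we direct them clockwise, that is, with the outer face on their left.

A \emph{segment} is a central set that contains some but not all nodes of~$C$. By planarity, these nodes are consecutive on~$C$. Hence exactly one outer edge enters the segment and exactly one leaves it. We call them its \emph{entry edge} and its \emph{exit edge}.

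The algorithm moves ends of demands counterclockwise along~$C$ and out of a tight segment, until the entry edge is nearly used up and can be deleted. A move across an edge may require extra capacity on that edge. When this happens, either the edge can be deleted at once or it becomes the exit edge of a smaller tight segment. We then continue inside that segment, so no later move crosses the edge. The next definition keeps track of such edges.

\begin{definition}\label{def:chain}
A \emph{chain} is a possibly empty sequence~$A_1\supseteq\dots\supseteq A_\ell$ of tight segments. It \emph{marks} the exit edges of its members. The \emph{budget} of an edge~$e$ is
\[
b(e):=\begin{cases}
D&\text{if $e$ is marked,}\\
3D&\text{if $e$ is an unmarked outer edge,}\\
4D&\text{otherwise.}
\end{cases}
\]
An unsplittable routing is \emph{good} if its load on every edge~$e$ is at most~$c(e)+b(e)$.
\end{definition}

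For the next two lemmas, fix a chain and a tight segment~$A$ that is contained in all its members. We call~$A$ the \emph{working segment}.

The first operation is the \emph{deletion} of an outer edge~$z$. Let~$f$ be the inner face incident with~$z$, and let~$P$ be the path formed by the other edges of~$f$. We remove~$z$ and add~$c(z)$ to the capacity of every edge of~$P$.

\begin{lemma}\label{lem:delete}
Let~$z$ be an outer edge, directed from~$u$ to~$v\in A$, such that~$c(z)=0$ or~$u\notin A$. Then the deletion of~$z$ preserves the cut condition. Moreover, for every 2-connected block~$B$ of~$G-z$, the block instance on~$B$ has a chain that marks all previously marked edges of~$B$.
\end{lemma}

\begin{proof}
A cut that contains~$z$ also contains an edge of~$P$, so no slack decreases. For each member~$A_j$ of the chain, let~$A'_j$ be the node set of the component of~$G[A_j]-z$ that contains~$v$. These sets are nested.

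We first show that, before the deletion, $A'_j$ is a tight segment with the same exit edge as~$A_j$. This is clear if~$A'_j=A_j$. Otherwise, $G[A_j]-z$ has exactly one further component. Its node set~$L$ contains~$u$, and~$z$ is the only edge between~$L$ and~$A'_j$. The subpath of~$C$ within~$A_j$ runs in~$L$ up to~$u$ and in~$A'_j$ from~$v$ on. The entry edge of~$A_j$ therefore connects~$L$ to~$V\setminus A_j$, so~$A'_j$ is a segment, and it has the exit edge of~$A_j$. Since~$A_j$ is tight, \eqref{eq:slack} yields
\begin{equation}\label{eq:split}
\sigma(L)+\sigma(A'_j)=2c(z)-2d(L,A'_j)\enspace.
\end{equation}
If~$c(z)=0$, then~$\sigma(A'_j)=0$ follows. If~$u\notin A$, then~$G[A]$ does not contain~$z$, and so~$A\subseteq A'_j$. Applying~\eqref{eq:slack} to~$L$ and the tight set~$A$ gives
\[
\sigma(L)=\sigma(L\cup A)+2c(z)-2d(L,A)\geq2c(z)-2d(L,A'_j)\enspace,
\]
and~\eqref{eq:split} again implies~$\sigma(A'_j)=0$.

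Next we show that the deletion leaves~$A'_j$ tight. As a cycle of the dual, $\delta(A'_j)$ contains zero or two edges of~$f$. If it contains~$z$, then it contains exactly one edge of~$P$, and its capacity does not change. Otherwise~$u\in A'_j$, and by the definition of~$A'_j$ the edge~$z$ lies on a cycle~$K$ of~$G[A'_j]$. The face~$f$ is inside~$K$. The set~$V\setminus A'_j$ induces a connected graph, avoids~$K$, and contains a node of~$C$, so it lies outside~$K$. Hence all nodes of~$P$ belong to~$A'_j$, and again the capacity of the cut does not change.

Finally, $A'_j$ is central in~$G-z$. It is connected there by definition, and its complement does not contain~$v$ and thus loses no edge. The cut of~$A'_j$ in~$G-z$ therefore lies in a single block~$B$, and~$A'_j=\pi_B^{-1}(A'_j\cap V(B))$. This cut contains the exit edge~$z_j$ of~$A_j$, which differs from~$z$ because~$v\in A_j$. Suppose that~$B$ is 2-connected. Then~$z_j$ is an outer edge of~$B$ with unchanged direction, and~$A'_j\cap V(B)$ is a segment of~$B$ with exit edge~$z_j$. It is tight by Observation~\ref{obs:blocks}\,(ii). For fixed~$B$, the sets~$A'_j\cap V(B)$ with~$z_j\in E(B)$ form the required chain.
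\end{proof}

The second operation, a \emph{shift}, applies when the entry edge of~$A$ has capacity at least~$D$. Number the nodes of~$C$ clockwise as~$v_1,\dots,v_n$ such that those in~$A$ are~$v_1,\dots,v_r$, and put~$v_0:=v_n$. As~$A$ is tight and its cut has positive capacity, some demand~$i$ has ends~$v_p$ and~$v_q$ with~$1\leq p\leq r<q\leq n$. Choose such a demand with~$q$ as large as possible, and let~$z$ be the outer edge from~$v_{p-1}$ to~$v_p$. The shift replaces the end~$v_p$ of demand~$i$ by~$v_{p-1}$ and subtracts~$d_i$ from the capacity of~$z$. If the two ends now coincide, the demand is dropped.

\begin{lemma}\label{lem:shift}
After a shift, one can add some~$\lambda\in[0,2D]$ to the capacity of~$z$ such that all capacities are nonnegative, the cut condition holds, $A$ and all members of the chain are tight, and at least one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda=0$;
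\item $p>1$, and the new capacity of~$z$ is zero;
\item $p>1$, and there is a tight segment~$A'\subsetneq A$ with exit edge~$z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a segment \emph{critical} if its exit edge is~$z$ and it does not contain~$v_q$. The shift lowers the slack of critical segments and their complements by~$2d_i$. The slack of every other central set stays the same: either its cut avoids~$z$, or its capacity and the separated demand both drop by~$d_i$.

Let~$S$ be critical. Its nodes on~$C$ form a subpath that ends in~$v_{p-1}$ and avoids~$v_q$. Thus all nodes of~$C$ in~$S\setminus A$ are among~$v_{q+1},\dots,v_n$. By the choice of~$q$ we have~$d(A\setminus S,S\setminus A)=0$, both before and after the shift. At both times, \eqref{eq:slack} therefore reads
\begin{equation}\label{eq:critical}
\sigma(A)+\sigma(S)=\sigma(A\cap S)+\sigma(A\cup S)+2c(A\setminus S,S\setminus A)\enspace.
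\end{equation}

\emph{Case~1:} If~$p=1$, then~$z$ is the entry edge of~$A$, and it joins~$S\setminus A$ to~$A\setminus S$ for every critical~$S$. Before the shift, $c(z)\geq D\geq d_i$, and~\eqref{eq:critical} gives~$\sigma(S)\geq2c(z)\geq2d_i$. So the shift preserves nonnegativity and the cut condition. It increases no slack, hence tight segments stay tight, and~(i) holds.

\emph{Case~2:} If~$p>1$, then both ends of~$z$ lie in~$A$. The slacks of~$A$ and of the members of the chain are thus affected neither by the shift nor by~$\lambda$. Let~$\lambda\geq0$ be the smallest value that makes the capacity of~$z$ nonnegative and restores the cut condition. Then~$\lambda\leq2d_i$.

Suppose that neither~(i) nor~(ii) holds. By the minimality of~$\lambda$, some critical segment~$S$ is now tight, and~\eqref{eq:critical} shows that~$A\cap S$ is tight as well. Let~$A'$ be the node set of the component of~$G[A\cap S]$ that contains~$v_{p-1}$. It is tight by Observation~\ref{obs:central}. The sets~$V\setminus A$ and~$V\setminus S$ induce connected graphs and share the node~$v_q$, and every component of~$G[A\cap S]$ has an edge to their union. Hence~$A'$ is central. As it contains~$v_{p-1}$ but not~$v_p$, it is a segment as required in~(iii).
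\end{proof}

The two operations together suffice to route all demands.

\begin{lemma}\label{lem:good}
For every chain there is a good routing.
\end{lemma}

\begin{proof}
We use induction on the number of edges and may assume that there is at least one demand. If the chain is nonempty, its last member serves as working segment. Otherwise we lower the capacities one at a time, each as far as nonnegativity and the cut condition allow, until one of them stays positive. That edge lies in the cut of a tight central set. This set separates a demand, so it is a segment, and we take it as working segment~$A$.

We claim that if an edge~$z$ satisfies the hypothesis of Lemma~\ref{lem:delete} and~$c(z)\leq D$, then there is a good routing that avoids~$z$. Delete~$z$ and consider the block instances of~$G-z$. By Lemma~\ref{lem:delete} and Observation~\ref{obs:blocks}, they satisfy the cut condition and have all ends of demands on the outer face. In a block that is a single edge, the load is at most the new capacity. In each 2-connected block we take a routing that is good for the chain from Lemma~\ref{lem:delete}, which exists by induction. To see that the combined routing is good, consider an edge~$e\neq z$.
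\begin{itemize}
\item If~$e$ is not on~$P$, then its capacity is unchanged and its budget has not grown.
\item If~$e$ is on~$P$ but not on~$C$, then its capacity has grown by at most~$D$. Its budget was~$4D$ and is now at most~$3D$, since~$e$ has become incident with the outer face.
\item If~$e$ is on both~$P$ and~$C$, then it has the outer face of~$G-z$ on both sides and forms a block by itself. Its load is at most~$c(e)+D\leq c(e)+b(e)$.
\end{itemize}
This proves the claim.

In particular, we are done if the entry edge of~$A$ has capacity less than~$D$. Otherwise we perform a shift and apply Lemma~\ref{lem:shift}. A routing of the new instance yields one of the old instance by appending~$z$ to the path of demand~$i$ and shortening the resulting walk to a path. This adds at most~$d_i$ to the load of~$z$, whose new capacity is~$c(z)-d_i+\lambda$, and nothing to any other load.

In case~(i), a good routing of the new instance thus gives a good routing of the old one. In case~(ii), the claim provides a good routing of the new instance that avoids~$z$. The resulting load of~$z$ is at most~$d_i\leq b(z)$, and we are done. In case~(iii), we append~$A'$ to the chain and make it the working segment. The edge~$z$ was unmarked, because both its ends lie in~$A$, and it is now marked. Its budget drops by~$2D\geq\lambda$, so again a good routing of the new instance gives a good routing of the old one.

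In cases~(i) and~(iii) we repeat the argument. Case~(iii) shrinks the working segment. Case~(i) keeps it and lowers by one the sum of the indices of all ends of demands in it, a sum that is at most~$2k|V|$. After~$O(k|V|^2)$ shifts we therefore reach a deletion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-face}]
We may assume that~$F$ is the outer face. By Observation~\ref{obs:blocks} it suffices to treat the block instances. A single edge is not overloaded, and to a 2-connected block we apply Lemma~\ref{lem:good} with the empty chain.

The resulting algorithm performs at most~$|E|$ deletions, each preceded by~$O(k|V|^2)$ shifts. The demand separated by a segment depends only on its entry and exit edge. For each pair of outer edges, a segment of minimum slack is thus found by a shortest path computation in the dual. This suffices to determine the initial working segment, the values~$\lambda$, and the sets~$A'$. For rational data, all capacities stay between~$0$ and their initial value plus~$4D$, and they keep the common denominator of the input.
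\end{proof}

\section{Instances with demands on many faces}
\label{sec:many-faces}

We now consider a feasible instance with demands on faces. By Observation~\ref{obs:blocks} we may assume that~$G$ is 2-connected, so that every edge is incident with two distinct faces. For a set~$Y$ of faces of a plane graph, let~$\partial Y$ be the set of edges with exactly one incident face in~$Y$. The sets~$\partial Y$ are precisely the edge sets in which all nodes have even degree, and~$\partial Y$ determines~$Y$ up to complementation. For a single face~$F$ we write~$\partial F$.

It is convenient to replace paths by more general objects. A \emph{join} for demand~$i$ is a set~$J\subseteq E$ in which exactly the nodes~$s_i$ and~$t_i$ have odd degree. Every such join contains an $s_i$-$t_i$-path. Draw an auxiliary edge~$h_i$ from~$s_i$ to~$t_i$ inside~$F_i$, which cuts~$F_i$ into two \emph{halves}. All degrees in~$J+h_i$ are even. The faces of~$G+h_i$ therefore fall into two \emph{sides} such that an edge belongs to~$J+h_i$ if and only if its two faces are on different sides. We say that~$J$ \emph{separates} two faces of~$G$ other than~$F_i$ if they are on different sides. In particular, an edge outside~$\partial F_i$ belongs to~$J$ if and only if~$J$ separates its two faces.

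\begin{definition}\label{def:cross}
Let~$J$ and~$J'$ be joins for demands~$i$ and~$j$ with~$F_i\neq F_j$. They \emph{cross} if there is a face~$f\notin\{F_i,F_j\}$ such that~$J$ separates~$f$ from~$F_j$ and~$J'$ separates~$f$ from~$F_i$.
\end{definition}

Joins for demands of the same face are never said to cross. The following lemma is a standard uncrossing argument.

\begin{lemma}\label{lem:uncross}
For every~$\eps>0$ there is a finite family of joins with positive weights such that no two joins cross, the joins for each demand~$i$ have total weight~$d_i$, and the joins containing any edge~$e$ have total weight at most~$c(e)+\eps D$.
\end{lemma}

\begin{proof}
Take a split routing within the capacities that uses~$M\leq k|E|$ paths, and let~$\eta:=\eps D/M$. Replace a path carrying~$x$ units by~$\lceil x/\eta\rceil$ copies of weight~$\eta$. This yields at most~$kM/\eps+M$ joins and raises each load by at most~$\eps D$.

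Suppose that joins~$J$ and~$J'$ for demands~$i$ and~$j$ cross. We work in the plane graph~$G+h_i+h_j$. Let~$I$ be the side of~$J$ that does not contain~$F_j$, and let~$I'$ be the side of~$J'$ that does not contain~$F_i$. Then~$J+h_i=\partial I$ and~$J'+h_j=\partial I'$, and~$I\cap I'\neq\emptyset$. The set~$I\setminus I'$ contains exactly one half of~$F_i$ and no half of~$F_j$. Hence~$\partial(I\setminus I')-h_i$ is a join for demand~$i$. Likewise, $\partial(I'\setminus I)-h_j$ is a join for demand~$j$. We replace~$J$ and~$J'$ by these two joins.

No load increases. Indeed, let~$\varphi$ be the indicator function of~$I$ minus that of~$I'$. An edge of~$G$ between faces~$f$ and~$g$ lies in exactly~$|\varphi(f)-\varphi(g)|$ of the two new joins, and in at least that many of the two old ones.

To bound the number of replacements, give size~$1$ to each of the~$N$ faces of~$G$ and size~$\frac12$ to each half. Let the \emph{potential} of a join be the product of the sizes of its two sides, a number between~$0$ and~$N^2/4$. A replacement lowers the sum of the potentials by~$2\alpha\beta$, where~$\alpha$ is the size of~$I\cap I'$ and~$\beta$ is the size of the complement of~$I\cup I'$. Here~$\alpha\geq1$. Also~$\beta\geq1$, since the complement contains one half of each of~$F_i$ and~$F_j$. After at most~$N^2(kM/\eps+M)$ replacements no two joins cross. Finally, we scale down the weights of the joins for each demand~$i$ so that they sum to~$d_i$.
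\end{proof}

We fix such a family, as well as an arbitrary face~$R$ of~$G$. A \emph{demand face} is a face of the form~$F=F_i$. The joins of the family that belong to demands~$i$ with~$F_i=F$ are the \emph{$F$-joins}, and~$x_F(e)$ denotes the total weight of the $F$-joins that contain~$e$.

\begin{definition}\label{def:cells}
Let~$F$ be a demand face. Two faces other than~$F$ belong to the same \emph{$F$-cell} if no $F$-join separates them. If~$F\neq R$, then the $F$-cell containing~$R$ is the \emph{root cell} of~$F$; if~$F=R$, there is no root cell. All other $F$-cells are \emph{ordinary}.

An edge is \emph{relevant} for~$F$ if its two faces do not belong to a common $F$-cell. It is \emph{deep} for~$F$ if it is relevant and neither of its faces belongs to the root cell of~$F$.
\end{definition}

Thus the relevant edges are those of~$\partial F$ and those of the $F$-joins. An edge can be relevant for arbitrarily many demand faces, but this is not so for deep edges.

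\begin{lemma}\label{lem:deep}
Every edge is deep for at most one demand face.
\end{lemma}

\begin{proof}
Let~$e$ be relevant for two distinct demand faces~$F$ and~$F'$. Let~$U$ consist of~$F$ and all faces that some $F$-join separates from~$F'$. The faces outside~$U$ then form one $F$-cell, namely the one containing~$F'$. Define~$U'$ in the same way with the roles of~$F$ and~$F'$ exchanged. We have~$F'\notin U$ and~$F\notin U'$, and any other face in~$U\cap U'$ would exhibit two crossing joins. So~$U$ and~$U'$ are disjoint.

By symmetry we may assume that~$R\notin U$. The faces outside~$U$ then form the root cell of~$F$, which therefore contains~$U'$. Since~$e$ is relevant for~$F'$ and the faces outside~$U'$ form one $F'$-cell, one of the faces of~$e$ lies in~$U'$. Hence~$e$ is not deep for~$F$.
\end{proof}

It remains to confine the rounding error of a demand face to its boundary and its deep edges. We do so by taking~$4D$ units of flow off all other edges before rounding.

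\begin{lemma}\label{lem:divert}
For every demand face~$F$, the demands~$i$ with~$F_i=F$ have an unsplittable routing whose load on every edge~$e$ is at most
\[
x_F(e)+\begin{cases}
12D&\text{if $e$ is deep for~$F$,}\\
3D&\text{if $e\in\partial F$ and $e$ is not deep for~$F$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For an ordinary $F$-cell~$Y$, let~$E_Y\subseteq\partial Y$ be the set of edges with one face in~$Y$ and the other in the root cell. Every $F$-cell lies on one side of every $F$-join. An $F$-join therefore contains either all edges of~$E_Y$ or none of them, and~$x_F$ takes a single value~$x_Y$ on~$E_Y$.

We process the ordinary cells~$Y$ with~$E_Y\neq\emptyset$ one after another, keeping the cells fixed while the joins change. Among the current $F$-joins that contain~$E_Y$ we select some of total weight~$\min\{4D,x_Y\}$, dividing the weight of one join between two copies if necessary. We replace each selected join~$J$ by the symmetric difference~$J\mathbin{\triangle}\partial Y$. This is a join for the same demand, and it avoids~$E_Y$. For every other ordinary cell~$Y'$ we have~$\partial Y\cap E_{Y'}=\emptyset$, so the step does not affect~$E_{Y'}$.

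Let~$x'(e)$ be the total weight of the $F$-joins containing~$e$ at the end. The step for~$Y$ changes only edges of~$\partial Y$, and each of them by at most~$4D$. Every edge~$e$ is of one of four kinds.
\begin{enumerate}[(a)]
\item If~$e$ is not relevant, then it lies in no original $F$-join and in no~$\partial Y$, so~$x'(e)=0$.
\item If~$e$ is relevant, not deep, and not in~$\partial F$, then it lies in some~$E_Y$, so~$x'(e)=\max\{0,x_F(e)-4D\}$.
\item If~$e\in\partial F$ is not deep, then neither of its faces lies in an ordinary cell, so~$x'(e)=x_F(e)$.
\item If~$e$ is deep, then it lies in~$\partial Y$ for at most two cells~$Y$, so~$x'(e)\leq x_F(e)+8D$.
\end{enumerate}

Consider the subgraph formed by the edges with~$x'(e)>0$, with capacities~$x'$ and the demands of~$F$. Every join contains a path between the ends of its demand. Each demand thus lies within one component of the subgraph, and each component satisfies the cut condition. In each component, the face containing~$F$ is incident with all its ends of demands and all its edges from~$\partial F$. We apply Theorem~\ref{thm:one-face} to every component.

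Edges with~$x'(e)=0$ are not used. All remaining edges of kind~(b) receive load at most~$x'(e)+4D=x_F(e)$. The load is at most~$x_F(e)+3D$ for kind~(c), and at most~$x_F(e)+12D$ for kind~(d).
\end{proof}

Adding up over the demand faces now gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$\eps>0$, take the family from Lemma~\ref{lem:uncross}, and route the demands of each demand face according to Lemma~\ref{lem:divert}. An edge~$e$ lies on the boundary of two faces, and by Lemma~\ref{lem:deep} it is deep for at most one face. Its total load is therefore at most
\[
\sum_Fx_F(e)+12D+2\cdot3D\leq c(e)+(18+\eps)D\enspace.
\]
There are only finitely many unsplittable routings, so one of them satisfies this bound for all~$\eps>0$, and hence for~$\eps=0$.
\end{proof}

For given~$\eps$, the proof is constructive. The initial split routing is found by linear programming. The number of joins and of replacements in Lemma~\ref{lem:uncross} is polynomial in the input size and~$1/\eps$, and Lemma~\ref{lem:divert} creates at most one further join per cell. This gives the running time stated in the introduction.

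\section{Conclusion}
\label{sec:conclusion}

For planar instances with demands on faces, an additive increase of the capacities by a constant multiple of~$D$ always suffices to pass from a split to an unsplittable routing. We have not determined the best constant. It is at most~$18$ by Theorem~\ref{thm:main}, and at least~$\frac32$ by the lower bound for fully planar instances in~\cite{AKPS26}.

Our proof needs the common face of the two ends in order to close each path to a curve with two sides. We do not know whether the statement needs it.

\begin{question}
Is there a constant~$\alpha$ such that every feasible instance on a planar graph has an unsplittable routing with load at most~$c(e)+\alpha D$ on every edge~$e$?
\end{question}

The special case of series-parallel graphs, raised in~\cite{AK25}, is not covered by our results. A bound of~$2c(e)+7.2D$ for that case is proved in~\cite{AKPS26}.

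\end{document}
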